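\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}[1]{\mathbf{B}^{#1}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\title{The functional John inclusion without contact points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov's functional John inclusion bounds from below the polar of a log-concave function in John position. We give a short, self-contained proof that compares the John function with two explicit families of its own positions. The proof also enlarges the ball on which the polar function is bounded from below, from radius $\frac{1}{d+1}$ to radius $\frac12$. It applies to all John $s$-functions, including the limit case $s=0$, which answers a question of Ivanov.
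\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of John \cite{John} says that if the unit ball $\ball{d}$ has the largest volume among the ellipsoids inside a convex body $K\subset\R^d$, then
\begin{equation}\label{eq:classical}
\ball{d}\subset K\subset d\cdot\ball{d}.
\end{equation}
The second inclusion says equivalently that the polar of $K$ contains $\frac1d\ball{d}$.

Analogues of the largest ellipsoid for log-concave functions were introduced by Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa \cite{AGJV} and by Ivanov and Nasz\'odi \cite{IN22}. A log-concave function $f\colon\R^d\to[0,\infty)$ is \emph{proper} if it is upper semi-continuous and $0<\int f<\infty$. A \emph{position} of a function $w$ is a function $\alpha\, w\circ T^{-1}$, where $\alpha>0$ and $T$ is an invertible affine map of $\R^d$. A \emph{John function of $f$ with respect to $w$} is a solution to the following problem.

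\medskip
\noindent\textbf{Functional John problem:} Maximize $\int_{\R^d} g$ over the positions $g$ of $w$ with $g\le f$.
\medskip

The role of the ball is played by the \emph{height function} $\hbar$, equal to $\sqrt{1-|x|^2}$ on $\ball{d}$ and to zero elsewhere. The role of the polar body is played by the \emph{polar function}
\[
f^\circ(p)=\inf_{\{x\,:\,f(x)>0\}}\frac{e^{-\iprod{p}{x}}}{f(x)}.
\]
The purpose of this note is to give a simple proof of the following counterpart of \eqref{eq:classical}.

\begin{thm}[Ivanov {\cite[Theorems 1.1 and 5.1]{Iv}}]\label{thm:main}
Let $f$ be a proper log-concave function on $\R^d$, and suppose that $\hbar$ is a John function of $f$ with respect to $\hbar$. Then
\[
\hbar\le f
\quad\text{and}\quad
e^{-(d+1)}\cdot\hbar\circ\left[(d+1)\,\id_d\right]
\;\le\; e^{-(d+1)}\cdot\chi_{\frac{\ball{d}}{d+1}}
\;\le\; f^\circ .
\]
\end{thm}

We fix a point $x$ and move $\hbar$ towards it in two ways. Shrinking $\hbar$ towards $x$ shows that $f(x)\le e^d$. Stretching $\hbar$ towards $x$ shows that $f(x)\le e^{(d-1-|x|)/2}$ if $|x|>d+1$. The theorem is immediate from these two bounds. The whole proof consists of Subsection~\ref{subsec:claims}, Section~\ref{sec:bounds} and Subsection~\ref{subsec:inclusion}, and it relies on no earlier result.

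Ivanov asked \cite[Section 7, question (2)]{Iv} about a John-type inclusion for $w=\hbar^s$ with small $s>0$ and for $w=\chi_{\ball{d}}$. In Subsection~\ref{subsec:powers}, we show that the same computation gives one in all these cases.

\subsection{Notations}
We write $|x|$ for the Euclidean norm, $\ball{d}$ for the closed unit ball, $\id_d$ for the identity map of $\R^d$, and $\chi_S$ for the indicator function of a set $S$. We put $\supp f=\{x: f(x)>0\}$. The determinant of an affine map is that of its linear part.

\section{John function and maximality}

\subsection{Earlier arguments}
The proof in \cite{Iv} starts from two results of Ivanov and Nasz\'odi: the characterization of the John function by a decomposition of the identity at contact points \cite[Theorem 5.1]{IN22}, and the bound $f\le e^d$ \cite[Lemma 4.5]{IN22}. It removes contact points on the unit sphere by a hypo-convergence argument, and then estimates $f^\circ$ on the convex hull of the contact points. A tail estimate from \cite[Section 4]{IN24}, combined with $f\le e^d$, offers another route to Theorem~\ref{thm:main}, but that estimate also comes from the decomposition of the identity. As in \cite{IN24}, we treat a bounded region and the tails separately. We use no contact points, and we prove the bound $f\le e^d$ directly.

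Both of our deformations have precedents. The shrinking is a degenerate case of the interpolation between two positions used in \cite{AGJV, IN22} to bound the height. The stretching comes from the well-known direct proof of \eqref{eq:classical}, which inscribes a larger ellipsoid in the convex hull of the ball and a distant point; see, for example, \cite{How}. Viewing positions of $\hbar$ as ellipsoids in $\R^{d+1}$ is an idea of \cite{IN22}. Our contribution is the observation that the direct proof survives for log-concave functions, even though the region under the graph of $f$ need not be convex.

\subsection{Two consequences of the definitions}\label{subsec:claims}
From here until the end of Subsection~\ref{subsec:inclusion}, the function $f$ is as in Theorem~\ref{thm:main}. In particular, $\hbar\le f$ by the definition of a John function.

\begin{claim}\label{claim:max}
Let $\alpha>0$ and let $T$ be an invertible affine map such that $f(Ty)\ge\alpha\,\hbar(y)$ for all $y\in\ball{d}$. Then $\alpha\,|\det T|\le1$.
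\end{claim}
\begin{proof}
The position $\alpha\,\hbar\circ T^{-1}$ is at most $f$, and its integral is $\alpha\,|\det T|\int\hbar$.
\end{proof}

\begin{claim}\label{claim:lc}
If $x\in\supp f$, $z\in\ball{d}$ and $\lambda\in[0,1)$, then
\[
f\big((1-\lambda)z+\lambda x\big)\ge f(x)^\lambda\,\hbar(z).
\]
\end{claim}
\begin{proof}
By log-concavity, the left-hand side is at least $f(x)^\lambda f(z)^{1-\lambda}$. Since $\hbar\le f$ and $\hbar\le1$, we have $f(z)^{1-\lambda}\ge\hbar(z)^{1-\lambda}\ge\hbar(z)$.
\end{proof}

\section{Inequalities for the ``height'' and the ``tails''}\label{sec:bounds}

\subsection{Shrinking bounds the height}

\begin{lem}\label{lem:height}
For every $x\in\R^d$, we have $f(x)\le e^d$.
\end{lem}
\begin{proof}
We may assume $f(x)>0$. For $t\in(0,1)$, put $Ty=(1-t)y+tx$. Claim~\ref{claim:lc} gives $f(Ty)\ge f(x)^t\,\hbar(y)$ on $\ball{d}$, so $f(x)^t(1-t)^d\le1$ by Claim~\ref{claim:max}. Thus $f(x)\le(1-t)^{-d/t}$, and we let $t\to0$.
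\end{proof}

\subsection{Stretching bounds the tails}
The picture behind the next lemma is as follows. If $f(x)\ge 1/e$, then $f(x)^\lambda\ge1-\lambda$. By Claim~\ref{claim:lc}, the region under the graph of $f$ then contains the convex hull of the point $(x,0)$ and the upper half of $\ball{d+1}$. This is the situation of the classical argument, in dimension $d+1$.

\begin{lem}\label{lem:tail}
If $|x|>d+1$, then $f(x)\le e^{(d-1-|x|)/2}$.
\end{lem}
\begin{proof}
We may assume $f(x)>0$. Put $r=|x|$ and $\beta=\min\{1,e f(x)\}$. Choose orthonormal coordinates $y=(y_1,y')\in\R\times\R^{d-1}$ in which $x=(r,0)$. For $t\in(0,1)$, define
\[
Ty=\left(y_1+(r-1)\lambda,\ \sqrt{1-t}\;y'\right),
\quad\text{where}\quad
\lambda=\lambda(y)=\frac{t\,(1+y_1)}{2}.
\]
The map $T$ is affine, and $\det T=\left(1+\frac{(r-1)t}{2}\right)(1-t)^{(d-1)/2}>0$.

Let $y\in\ball{d}$, so that $0\le\lambda\le t$, and define $z$ by $Ty=(1-\lambda)z+\lambda x$. Then $(1-\lambda)z=\left(y_1-\lambda,\ \sqrt{1-t}\;y'\right)$. Since
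\[
(1-\lambda)^2-(y_1-\lambda)^2=(1-y_1)(1+y_1-2\lambda)=(1-t)(1-y_1^2),
\]
subtracting $(1-t)|y'|^2$ gives
\begin{equation}\label{eq:identity}
(1-\lambda)^2\left(1-|z|^2\right)=(1-t)\left(1-|y|^2\right).
\end{equation}
In particular, $z\in\ball{d}$. By Claim~\ref{claim:lc} and \eqref{eq:identity},
\begin{equation}\label{eq:below}
f(Ty)\;\ge\; f(x)^\lambda\,\hbar(z)
\;=\;\frac{f(x)^\lambda}{1-\lambda}\,\sqrt{1-t}\;\hbar(y)
\;\ge\;\beta^{t}\,\sqrt{1-t}\;\hbar(y),
\end{equation}
where the last step uses $\frac{f(x)^\lambda}{1-\lambda}\ge(ef(x))^\lambda\ge\beta^\lambda\ge\beta^t$. Claim~\ref{claim:max} now yields
\[
\beta^t\left(1+\frac{(r-1)t}{2}\right)(1-t)^{d/2}\le1.
\]
Taking logarithms, dividing by $t$ and letting $t\to0$, we get $\ln\beta\le\frac{d+1-r}{2}<0$. Hence $\beta=ef(x)$, and $\ln f(x)\le\frac{d-1-r}{2}$.
\end{proof}

\section{Inequalities for the polar function}

\subsection{The functional John inclusion}\label{subsec:inclusion}
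We obtain Theorem~\ref{thm:main} from a stronger estimate.

\begin{thm}\label{thm:strong}
If $|p|\le\frac12$, then $f^\circ(p)\ge e^{-d-(d+1)|p|}$.
\end{thm}
\begin{proof}
We need $f(x)e^{\iprod{p}{x}}\le e^{d+(d+1)|p|}$ for every $x$. For $|x|\le d+1$, this follows from Lemma~\ref{lem:height}. For $|x|>d+1$, Lemma~\ref{lem:tail} gives $f(x)e^{\iprod{p}{x}}\le f(x)e^{|x|/2}\le e^{(d-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\frac1{d+1}\le\frac12$, Theorem~\ref{thm:strong} gives $f^\circ\ge e^{-(d+1)}$ on $\frac{\ball{d}}{d+1}$. The other two inequalities hold because $\hbar\le f$ and $\hbar\le\chi_{\ball{d}}$.
\end{proof}

\subsection{What happens for other powers of the height function?}\label{subsec:powers}
We use the convention $\hbar^0=\chi_{\ball{d}}$.

\begin{thm}\label{thm:powers}
Let $s\ge0$, and suppose that $\hbar^s$ is a John function of a proper log-concave function $f$ with respect to $\hbar^s$. Then $f\le e^d$,
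\begin{equation}\label{eq:tail_s}
f(x)\le e^{(d-s-|x|)/2}\quad\text{for } |x|>d+s,
\end{equation}
and $f^\circ(p)\ge e^{-d-(d+s)|p|}$ for $|p|\le\frac12$. In particular, with $R=\max\{2,d+s\}$,
\[
\hbar^s\le f
\quad\text{and}\quad
e^{-(d+1)}\cdot\hbar^s\circ\left[R\,\id_d\right]\le f^\circ.
\]
\end{thm}
\begin{proof}
The function $\hbar^s$ takes values in $[0,1]$ and vanishes outside $\ball{d}$. Hence both claims and Lemma~\ref{lem:height} hold for $\hbar^s$ with the same proofs.

Let $f(x)>0$ and $r=|x|>d+s$. Take $T$, $\lambda$ and $z$ as in the proof of Lemma~\ref{lem:tail}, and put $\beta=\min\{1,e^sf(x)\}$. By \eqref{eq:identity}, inequality \eqref{eq:below} becomes
\[
f(Ty)\ge\frac{f(x)^\lambda}{(1-\lambda)^s}\,(1-t)^{s/2}\,\hbar^s(y)\ge\beta^t(1-t)^{s/2}\,\hbar^s(y)
\quad\text{for all } y\in\ball{d}.
\]
Therefore $\beta^t\left(1+\frac{(r-1)t}{2}\right)(1-t)^{(d+s-1)/2}\le1$. Letting $t\to0$ as before, we get $\ln\beta\le\frac{d+s-r}{2}<0$. So $\beta=e^sf(x)$, which proves \eqref{eq:tail_s}.

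Finally, let $|p|\le\frac12$. Then $f(x)e^{\iprod{p}{x}}$ is at most $e^{d+(d+s)|p|}$ if $|x|\le d+s$, and at most $e^{(d-s)/2}$ otherwise. This gives the bound on $f^\circ$, and the last assertion follows by taking $|p|\le1/R$.
\end{proof}

\begin{rem}
The case $s=0$ contains \eqref{eq:classical}: for $f=\chi_K$, inequality \eqref{eq:tail_s} gives $\chi_K(x)<1$ whenever $|x|>d$.
\end{rem}

\begin{rem}\label{rem:sharp}
For $s=0$, the radius $\frac12$ is optimal in every dimension. Let $f(x)=e^{(1-x_1)/2}$ on $[-1,\infty)\times[-1,1]^{d-1}$ and $f=0$ elsewhere, so that $\chi_{\ball{d}}\le f$. Suppose $\alpha\chi_E\le f$ for an ellipsoid $E=A\ball{d}+a$, and let $\rho$ be the length of the first row of $A$. The other rows have length at most $1$, so $|\det A|\le\rho$ by Hadamard's inequality. Also, $E$ contains a point with $x_1\ge2\rho-1$, so $\alpha\le e^{1-\rho}$. Since $\rho e^{1-\rho}\le1$, the function $\chi_{\ball{d}}$ is a John function of $f$. However, $f^\circ(\tau,0,\dots,0)=0$ for every $\tau>\frac12$.
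\end{rem}

The following corollary with $\tau=\frac1{d+2}$ gives \cite[Lemma 1.1]{Iv} without the factor $\sqrt{d+1}$ that appears there.

\begin{cor}
For every proper log-concave function $f$ on $\R^d$, there are a positive definite matrix $A$, a vector $a$ and a number $\alpha>0$ such that
\[
\chi_{\ball{d}}(x)\le\alpha f\big(A(x-a)\big)\le e^{d+\tau(d-|x|)}
\quad\text{for all } x\in\R^d \text{ and } \tau\in\left[0,\tfrac12\right].
\]
\end{cor}
\begin{proof}
By \cite[Theorem 1.1]{AGJV}, among the functions $c\,\chi_E\le f$, where $c>0$ and $E$ is an ellipsoid, there is one of largest integral. Write its ellipsoid as $A(\ball{d}-a)$ with $A$ positive definite, and put $\alpha=1/c$. Then $\tilde f(x)=\alpha f(A(x-a))$ satisfies the assumptions of Theorem~\ref{thm:powers} with $s=0$. Hence $\chi_{\ball{d}}\le\tilde f$ and $\tilde f(x)\le e^{d+d|p|-\iprod{p}{x}}$ for $|p|\le\frac12$. Choose $p$ with $|p|=\tau$ and $\iprod{p}{x}=\tau|x|$.
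\end{proof}

\section{Discussions}

Our argument leaves two constants undetermined.
\begin{enumerate}
\item For $s>0$, what is the largest radius of an open ball about the origin on which $f^\circ$ is positive for every $f$ as in Theorem~\ref{thm:powers}? It is at least $\frac12$, and Remark~\ref{rem:sharp} settles only the case $s=0$.
\item Ivanov showed \cite[Lemma 5.1]{Iv} that for $s=1$ the bound $e^d$ on the height can be lowered by a positive amount depending on $d$. Claim~\ref{claim:lc} discards the factor $\hbar(z)^{-\lambda}$. Can one find the optimal height by keeping this factor?
\end{enumerate}

\end{document}
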